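\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Closed points on cubic surfaces by B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coray and Ma proved that a regular cubic surface with a closed point of degree prime to $3$ has a closed point of degree $1$, $4$ or $10$. We give a short proof by B\'ezout's theorem and dimension counts, valid for every cubic surface over every field. One application of Serre duality on a curve then removes the degrees $4$ and $10$. This gives a self-contained proof of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces, recently established by Alexeev and Schreieder. We also give a short proof of Ma's theorem on symmetric powers of cubic threefolds and fourfolds.
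\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field. A \emph{cubic surface} is the subscheme of $\PP^3_k$ defined by a nonzero cubic form. Our main purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{A}
If a cubic surface over $k$ has a closed point of degree prime to $3$, then it has a closed point of degree $1$, $4$ or $10$.
\end{theorem}

\subsection*{Previous work}
Coray \cite{Co} proved this over perfect fields. He passes a curve through the given point and applies Riemann--Roch. The curve may be singular, reducible or nonreduced, and these degenerations need separate analysis.

For regular surfaces over arbitrary fields, Theorem~\ref{A} is the main theorem of Ma \cite{Ma}. He deduces it from Coray's theorem by lifting to characteristic zero, using smoothness and properness properties of the Hilbert scheme.

For smooth surfaces in characteristic zero, Colliot-Th\'el\`ene \cite{CT} simplified Coray's argument. He avoids the degenerate curves by passing to $k((t))$, proving Bertini theorems for symmetric products, and specializing. His argument followed by Ma's lifting is the simplest earlier proof of Ma's theorem that we know.

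Voisin \cite{Vo} removed the degree $10$, for smooth surfaces in characteristic zero, using vector bundles of rank two. Alexeev and Schreieder \cite{AS} then removed the degree $4$ and obtained the following result, conjectured by Cassels and Swinnerton-Dyer.

\begin{theorem}\label{B}
If a cubic surface over $k$ has a closed point of degree prime to $3$, then it has a rational point.
\end{theorem}

Theorem~\ref{B} implies Theorem~\ref{A}, but its proof in \cite{AS} takes the theorems of Coray and Voisin as input. It also uses Ma's lifting argument, and a further deformation for singular surfaces.

\subsection*{What is new}
Our contribution is the proofs.

Section~\ref{secA} proves Theorem~\ref{A} from scratch. It uses no Riemann--Roch theorem, Bertini theorem, Hilbert scheme, lifting or specialization. Finite fields, imperfect fields and singular surfaces need no separate treatment. The main observation is that, for a point of \emph{minimal} degree prime to $3$, the curves in Coray's method are automatically integral over $k$ (Lemma~\ref{integral}). A single residual intersection then handles all degrees at once.

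Section~\ref{secB} deduces Theorem~\ref{B}, removing $4$ and $10$ by one short argument. It uses no result from the papers above.

Section~\ref{secC} is independent of the rest. It proves the other theorem stated in Ma's introduction, where $X$ is assumed smooth. Partial fractions replace his study of the rationality of spaces of curves.

\begin{theorem}\label{C}
Let $X\subset\PP^N_k$ be a geometrically integral cubic hypersurface. If $N=4$, then $\Sym^7X$ and $\Sym^5X$ are stably birational over $k$. If $N=5$, then so are $\Sym^8X$ and $\Sym^7X$.
\end{theorem}

\subsection*{Ideas taken from elsewhere}
Descent on the degree with an auxiliary point of degree $3$, sometimes imposed as a double point, is Coray's strategy. The estimate in Lemma~\ref{curve} follows Castelnuovo's method of hyperplane sections. Thickening a point of degree $4$ so that it lies on three quadrics is the idea of \cite[\S4]{AS}. Our version, Lemma~\ref{tangent}, is close to Chandler's curvilinear lemma \cite{Ch}. The reduction from degree $11$ to degree $8$ is also given, for smooth surfaces in characteristic zero, by the vector bundles of \cite[\S3]{Vo}. Residual intersection with rational normal curves is Ma's approach to Theorem~\ref{C}.

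\section{Proof of Theorem \ref{A}}\label{secA}

All schemes, including lines and planes, are defined over $k$. ``Integral'' does not mean geometrically integral. Degrees are taken over $k$, so a finite scheme $Z$ and its cycle $[Z]$ have degree $\dim_kH^0(\OO_Z)$. We use B\'ezout's theorem in its simplest form: if $Y\subset\PP^3_k$ is an integral curve or surface of degree $e$, then a form of degree $j$ that does not vanish on $Y$ cuts out on $Y$ a subscheme of pure codimension one and degree $ej$.

Call a closed point \emph{good} if its degree is prime to $3$. Every effective zero-cycle of degree prime to $3$ contains a good point.

In this section and the next, $X=\{F=0\}$ is a cubic surface \emph{with a good point but no rational point}. The restriction of $F$ to a line or a plane is nonzero and has no linear factor, so it is irreducible. Hence $X$ and its plane sections are integral, and every line meets $X$ in one reduced closed point of degree $3$.

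Put $R=k[x_0,\dots,x_3]/(F)$, and write $V(f)\subset X$ for the zero scheme of a form $f\in R$. For $j\ge0$ we have
\[
\dim_kR_j=h(j):=1+\tfrac32j(j+1).
\]
The first values are $1,4,10,19$. Note that
\[
h(j)\equiv1\pmod 3,\qquad h(j)-h(j-1)=3j,\qquad h(j)+h(j-1)=3j^2+2.
\]

\begin{lemma}\label{curve}
If an integral curve $C\subset X$ of degree $3m$ contains a good point, then it contains a good point of degree less than $h(m)$.
\end{lemma}

\begin{proof}
For a closed subscheme $Y\subset X$, let $H_Y(j)$ be the dimension of $R_j$ modulo the forms vanishing on $Y$. Choose a plane $x=0$ not containing $C$. It cuts $X$ in an integral plane cubic $E$, and $C$ in a finite scheme $\Gamma\subset E$ of degree $3m$.

By B\'ezout on $E$, a form of degree less than $m$ that vanishes on $\Gamma$ vanishes on $E$. If two forms of degree $m$ vanish on $\Gamma$ but not on $E$, then both cut out exactly $\Gamma$ on $E$, so their ratio lies in $H^0(\OO_E)=k$. The values of $H_E$ are $1,3,6,9,\dots$, so
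\[
H_\Gamma(0)=1,\qquad H_\Gamma(j)=3j\quad(0<j<m),\qquad H_\Gamma(m)\ge3m-1.
\]
The function $H_\Gamma$ is nondecreasing: extend scalars and multiply by a linear form vanishing nowhere on $\Gamma$. Also $H_C(j)-H_C(j-1)\ge H_\Gamma(j)$, because multiplication by $x$ is injective on the homogeneous coordinate ring of $C$ and its image vanishes on $\Gamma$. Summing gives
\begin{equation}\label{hilb}
H_C(j)\ \ge\ \tfrac32m(m+1)+(j-m)(3m-1)\ >\ \tfrac32m(j+1)\qquad\text{for }j>m.
\end{equation}

Let $T$ be a good point of $C$ of least degree $\delta$, and suppose that $\delta\ge h(m)$. Choose $j$ with $3mj<2\delta\le3m(j+1)$. Since $2\delta>3m(m+1)$, we have $j>m$, and \eqref{hilb} gives $H_C(j)>\delta$. So some form $g$ of degree $j$ vanishes at $T$ but not on $C$. The effective cycle $[C\cap V(g)]-T$ has degree $3mj-\delta$. This is prime to $3$ and less than $\delta$, a contradiction.
\end{proof}

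Fix a good point $P\in X$ of least degree $d$. Then $d\ge2$. Define $n\ge1$ by
\[
h(n-1)\le d<h(n).
\]

\begin{lemma}\label{integral}
If a nonzero form $f\in R_n$ vanishes at some good point, then $V(f)$ is an integral curve.
\end{lemma}

\begin{proof}
The curve $V(f)$ has degree $3n$. Let $C$ be a reduced irreducible component containing the good point.

Suppose that $3\nmid\deg C$. Then the effective cycles $C$ and $[V(f)]-C$ both have degree prime to $3$, and one of them has degree at most $3n/2$. Cutting each of its components by a plane gives $d\le3n/2$. This is false for $n=1$ because $d\ge2$, and for $n\ge2$ because $d\ge h(n-1)>3n/2$.

So $\deg C=3m$ for some $m\le n$. Lemma~\ref{curve} gives $d<h(m)$, whence $m=n$. Thus $V(f)$ is irreducible and generically reduced. It is a complete intersection, so it has no embedded points and is integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
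Since $3\nmid d$, the positive integer $h(n)-d$ is not $1$ modulo $3$. Write
\begin{equation}\label{count}
h(n)-d=3r+2+\varepsilon,\qquad r\ge0,\quad\varepsilon\in\{0,1\}.
\end{equation}

Let $Q$ be the point of degree $3$ cut on $X$ by a line. The two equations of the line give generators $u,v$ of the maximal ideal of $\OO_{X,Q}$. So this two-dimensional local ring is regular, with completion $k(Q)[[u,v]]$. Consider its ideal
\[
J=\begin{cases}(u,\,v^r)&\text{if }r\le2,\\ (u^2,\,uv,\,v^{r-1})&\text{if }r\ge3.\end{cases}
\]
Counting monomials shows that $\OO_{X,Q}/J$ has length $r$, hence dimension $3r$ over $k$. For $r\ge3$ none of the three displayed monomials divides another, so $J$ cannot be generated by two elements.

Regard forms as elements of $\OO_{X,Q}$ by trivializing $\OO(1)$ at $Q$. Vanishing at $P$ and lying in $J$ impose at most $d+3r$ linear conditions on $R_n$. By \eqref{count}, two linearly independent forms $f,g\in R_n$ satisfy them. The curve $V(f)$ is integral by Lemma~\ref{integral}. The form $g$ does not vanish on it, since otherwise $g/f\in H^0(\OO_X)=k$. By B\'ezout, $V(f,g)$ is finite of degree $3n^2$.

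Let $\mu$ be the length of $\OO_{X,Q}/(f,g)$. Since $(f,g)\subset J$, we have $\mu\ge r$, and $\mu>r$ if $r\ge3$. The cycle
\[
D=[V(f,g)]-P-\mu Q
\]
is effective of degree prime to $3$. The minimality of $d$ and \eqref{count} give
\begin{equation}\label{key}
h(n-1)\ \le\ d\ \le\ \deg D\ =\ 3n^2-d-3\mu\ =\ h(n-1)+\varepsilon-3(\mu-r).
\end{equation}
Hence $\mu=r$, and so $r\le2$. Moreover $\eta:=d-h(n-1)$ satisfies $0\le\eta\le\varepsilon\le1$. Now \eqref{count} reads $3n=3r+2+\varepsilon+\eta$, which forces $\varepsilon=1$, $\eta=0$ and $n=r+1\le3$. Therefore $d=h(n-1)$ is $4$ or $10$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

We keep the assumptions and notation of Section~\ref{secA} and derive a contradiction.

\begin{lemma}\label{tangent}
Let $T\in X$ be a closed point of degree $t\ge3$. Let $W\subset R_n$ be a space of dimension $t+2$ consisting of forms vanishing at $T$. Then three linearly independent forms in $W$ vanish on some subscheme $T'\subset X$ of degree $2t$ supported at $T$.
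\end{lemma}

\begin{proof}
Let $\mm$ be the maximal ideal of $\OO_{X,T}$, let $L$ be its residue field, and put $M=\mm/\mm^2$. Trivializing $\OO(1)$ at $T$ gives a $k$-linear map $W\to M$. Since $\dim_kM\ge2t>t+2$, some nonzero $k$-linear form $\lambda\colon M\to k$ kills the image of $W$.

The map $M\to\Hom_k(L,k)$ given by $a\mapsto(b\mapsto\lambda(ba))$ is nonzero and $L$-linear, and its target has dimension one over $L$. So its kernel is $I/\mm^2$ for an ideal $I\subset\mm$ with $\dim_k\mm/I=t$. Let $T'$ be the subscheme defined by $I$.

The form $\lambda$ factors through $\mm/I$, so $W\to\mm/I$ is not surjective. Its kernel therefore has dimension at least $(t+2)-(t-1)=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We know that $(d,n)$ is $(4,2)$ or $(10,3)$. In both cases we construct a finite subscheme $Z\subset X$ of degree $h(n)-2$ that contains a good point, and on which three independent forms of $R_n$ vanish.

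If $d=4$, at least $10-4=6$ independent forms of $R_2$ vanish at $P$. Apply Lemma~\ref{tangent} with $T=P$ and take $Z=T'$, of degree $8$.

If $d=10$, the cycle $D$ in \eqref{key} has degree $11$. It contains a good point, necessarily of degree at least $10$, and no rational point. So $D$ is a single closed point. At least $19-11-3=5$ independent forms of $R_3$ vanish at $D$ and $Q$. Apply Lemma~\ref{tangent} to five such forms with $T=Q$, and take $Z=D\sqcup T'$, of degree $17$.

Let $f$ be one of the three forms vanishing on $Z$. By Lemma~\ref{integral}, $C=V(f)$ is integral. It is a complete intersection of type $(3,n)$, so its dualizing sheaf is $\OO_C(n-1)$. Thus Serre duality \cite[III.7]{Ha} gives
\[
H^1(C,\mathcal G)^*\cong\Hom(\mathcal G,\OO_C(n-1))
\]
for every coherent sheaf $\mathcal G$ on $C$. As $h$ is the Hilbert polynomial of $X$, we also have $\chi(\OO_C(j))=h(j)-h(j-n)$, where $h(0)=h(-1)=1$.

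Take $\mathcal G=\mathcal I_{Z/C}(n)$. Then $\chi(\mathcal G)=h(n)-1-\deg Z=1$, while the other two forms show that $\dim H^0(\mathcal G)\ge2$. So $H^1(\mathcal G)\ne0$, and there is a nonzero map $\mathcal G\to\OO_C(n-1)$. Both sheaves are torsion-free of rank one on an integral curve, so the map is injective and its cokernel has finite length. The cycle of the cokernel is effective of degree
\[
\chi(\OO_C(n-1))-\chi(\mathcal G)=h(n-1)-2=d-2.
\]
This is $2$ or $8$, which is prime to $3$ and contradicts the minimality of $d$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{secC}

Let $(N,a,b)$ be $(4,7,5)$ or $(5,8,7)$, so that $a+b=3N$. Let $F$ be the equation of $X$. Let $G\cong\mathrm{GL}_{N+1}$ be the variety of bases $\varphi=(\varphi_0,\dots,\varphi_N)$ of the space of polynomials in $t$ of degree at most $N$. For $s\in\{a,b\}$ put
\[
Y_s=\{(\varphi,\theta_1,\dots,\theta_s)\in G\times\A^s:\ \text{the $\theta_i$ are distinct roots of }F(\varphi(t))\}.
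\]
The symmetric group $\mathfrak S_s$ acts on $Y_s$ by permuting the roots. We describe the quotient in two ways.

\subsection*{Projection to $G$}
Let $G^\circ\subset G$ be the open set where $F(\varphi(t))$ has $3N$ distinct roots. To see that it is nonempty, work over $\bar k$. The coefficient of $t^{3N}$ is nonzero for general $\varphi$. For fixed $\theta$, the linear map $\varphi\mapsto(p,q)=(\varphi(\theta),\varphi'(\theta))$, defined on all tuples of polynomials of degree at most $N$, is surjective. The equations $F(p)=dF_p(q)=0$ define a set of codimension two, since $X$ is geometrically integral. Letting $\theta$ vary, we find that the $\varphi$ for which $F(\varphi(t))$ has a multiple root lie in a set of codimension at least one.

Over $G^\circ$, the quotient $Y_s/\mathfrak S_s$ is the finite \'etale cover parametrizing $s$-element subsets of the $3N$ roots. Taking complements gives an isomorphism between nonempty open subsets of $Y_a/\mathfrak S_a$ and $Y_b/\mathfrak S_b$.

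\subsection*{Projection to $X^s$}
Put $c=s-N-1\in\{0,1,2\}$ and $A(t)=\prod_i(t-\theta_i)$. Every tuple $\varphi$ of polynomials of degree less than $s$ has a unique partial fraction expansion
\begin{equation}\label{pf}
\frac{\varphi(t)}{A(t)}=\sum_{i=1}^s\frac{u_i}{t-\theta_i}
=\frac{\sum_iu_i}{t}+\frac{\sum_iv_i}{t^2}+\cdots,
\qquad u_i=\frac{\varphi(\theta_i)}{A'(\theta_i)},\quad v_i=\theta_iu_i.
\end{equation}
We have $\deg\varphi\le N$ if and only if the first $c$ of the two sums $\sum u_i$, $\sum v_i$ vanish. In that case $\varphi\in G$ if and only if the vectors $u_i$ span $\A^{N+1}$, and then every $u_i$ is nonzero.

Let $U\subset X^s$ be the dense open set of tuples $(p_i)$ that span $\PP^N$. Over $U$, consider the tuples $(u_i,v_i)$ such that $u_i$ and $v_i$ lie on the line of $\A^{N+1}$ given by $p_i$, and the first $c$ sums vanish. Because the $p_i$ span, these form an $\mathfrak S_s$-equivariant vector bundle $\mathcal V$ on $U$, of rank $\rho_s=2s-c(N+1)$.

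The formulas \eqref{pf} identify $Y_s$, equivariantly, with the open subscheme of $\mathcal V$ where the $u_i$ are nonzero and the ratios $\theta_i=v_i/u_i$ are distinct. We saw that $Y_s$ is nonempty, so it is integral and dense in $\mathcal V$.

The group $\mathfrak S_s$ acts faithfully on $k(X^s)$ and semilinearly on the generic fibre of $\mathcal V$. By Galois descent for vector spaces (Hilbert's Theorem~90), that fibre has an invariant basis. Hence $Y_s/\mathfrak S_s$ is birational to $\Sym^sX\times\A^{\rho_s}$.

Combining the two descriptions gives birational equivalences over $k$:
\begin{align*}
\Sym^7X\times\A^4&\sim\Sym^5X\times\A^{10}&&(N=4),\\
\Sym^8X\times\A^4&\sim\Sym^7X\times\A^{8}&&(N=5).
\end{align*}
This proves Theorem~\ref{C}. \qed

\end{document}
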